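\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CP}{\overline{\mathbf C^+}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of Levinson's theorem for the selfadjoint matrix Schr\"odinger operator on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the Levinson theorem of Aktosun and Weder for the half-line matrix Schr\"odinger operator. The selfadjoint boundary condition is arbitrary, the selfadjoint potential is only assumed to be integrable with a finite first moment, and zero-energy resonances of any multiplicity are allowed. One integration by parts extends Green's identity for two Jost solutions to real momenta. The resulting formula factors the Jost matrix in the same way at the bound states and at zero energy, so that no separate small-energy analysis is required. The high-energy expansion of the scattering matrix is also recovered.
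\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
-\psi''+V(x)\,\psi=k^2\psi,\qquad x>0,
\end{equation}
in which $V$ is a measurable $n\times n$ matrix-valued function such that
\begin{equation}\label{L1}
V(x)^\dagger=V(x),\qquad \int_0^\infty \|V(x)\|\,dx<\infty.
\end{equation}
Here $\dagger$ is the matrix adjoint and $\|\cdot\|$ is the operator norm. Except in the large-$k$ analysis, we also assume that
\begin{equation}\label{mom}
\int_0^\infty x\,\|V(x)\|\,dx<\infty.
\end{equation}
At the origin we impose the general selfadjoint boundary condition
\begin{equation}\label{bc}
-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,
\end{equation}
where the constant $n\times n$ matrices $A$ and $B$ satisfy
\begin{equation}\label{AB}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.
\end{equation}
By a bound state we mean a nonzero square-integrable vector solution of \eqref{eq} and \eqref{bc}. We write $\mathcal N$ for the number of linearly independent bound states, summed over all energies $k^2$.

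Our goal is a simple proof of Levinson's theorem in the form obtained by Aktosun and Weder \cite[Theorem~9.3]{AW}, which also appears in their monograph \cite[Theorem~3.12.3]{book}. It states that the scattering matrix $S(k)$ satisfies
\[
\arg\det S(0^+)-\arg\det S(+\infty)=\pi\,(2\mathcal N+\mu-n_{\rm M}-n_{\rm N}),
\]
where $\mu$ is the multiplicity of the eigenvalue $+1$ of $S(0)$, and $n_{\rm M}$ and $n_{\rm N}$ count the mixed and the Neumann conditions in the diagonal form of \eqref{bc}. We keep the hypotheses of \cite{AW}, and we prove, rather than quote, the finiteness of $\mathcal N$ and the continuity of $S$ at $k=0$. We also obtain the other principal result of that paper, the large-$k$ expansion of $S(k)$ \cite[Theorem~7.6]{AW}.

The scalar theorem is due to Levinson \cite{Lev}, and the matrix case with the Dirichlet condition is treated by Agranovich and Marchenko \cite{AM}. For scalar potentials there are also derivations from Sturm--Liouville theory \cite{DM} and, for sufficiently fast decay, from an index theorem \cite{KR}. Under \eqref{mom} alone the main difficulty lies at $k=0$, where the Jost matrix $J(k)$ may be singular and is not known in advance to be more than continuous. The proof in \cite{AW} takes the behavior at $k=0$ from a separate paper by Aktosun, Klaus, and Weder \cite{AKW}. That paper continues the scalar work of Klaus \cite{Kl} and uses an auxiliary solution, Gronwall estimates, and the Jordan form of $J(0)$. The bound states then need a second analysis in \cite{AW}, through $k$-derivatives, the poles of $J(k)^{-1}$, and another Jordan form. The recent proof on the discrete line \cite{BFNS} likewise treats thresholds and bound states separately.

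We replace both analyses by one identity, Proposition~\ref{green}. It shows that the Wronskian of the Jost solutions with momenta $k$ and $l$ equals $i(l-k)$ times a matrix that is continuous up to the real axis and is positive definite when $k=-l^*$. The closest results known to us concern the case in which one momentum is zero. They are \cite[Proposition~5.2]{AKW} and, for $n=1$, a stronger Wiener-algebra statement in \cite[Section~2]{EKMT}, proved there with the Marchenko equation following Guseinov. Several of our ingredients are classical: the Volterra estimates \cite{AM,DT}, Green's identity at a bound state (compare \cite[Theorem~8.3]{AW}), the removal of a zero of a matrix function by a factor built from a projection \cite{NJ}, and Levinson's idea of counting the zeros of the Jost function by a winding number. The diagonal form of the boundary condition and the comparison with the zero potential follow \cite{AW}. What we add is the two-momentum identity, with its short proof, and its use at all zeros of $\det J$ at once. No result of the cited works is assumed, and analyticity in $k$ is never used.

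The plan is the following. Section~2 constructs the Jost solution and proves the identity. Section~3 defines $J(k)$ and $S(k)$ and describes the kernel of $J(k)$. Section~4 factors $J(k)$ at zero energy and at the bound states. Section~5 contains the large-$k$ asymptotics, and Section~6 proves Levinson's theorem.

\section{Scattering solutions}

We begin with the standard construction of the Jost solution. We write $\CP$ for the closed upper half plane, $I$ for the identity matrix, $k^*$ for the complex conjugate of $k$, and $[F;G]:=FG'-F'G$ for the Wronskian. For $k\in\CP$ and $x\ge0$ the Jost solution is $f(k,x):=e^{ikx}m(k,x)$, where
\begin{equation}\label{volt}
m(k,x)=I+\int_x^\infty D(k,y-x)\,V(y)\,m(k,y)\,dy,\qquad D(k,t):=\int_0^t e^{2iks}\,ds.
\end{equation}

\begin{proposition}\label{jost}
Let $V$ satisfy \eqref{L1}. Then:
\begin{itemize}
\item[(a)] For $k\in\CP\setminus\{0\}$, iteration of \eqref{volt} gives a bounded solution $m$, and $f$ solves \eqref{eq}. We have $m(k,x)\to I$ as $x\to\infty$.
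\item[(b)] As $k\to\infty$ in $\CP$, we have $m(k,x)=I+O(1/k)$ uniformly in $x$.
\item[(c)] If \eqref{mom} also holds, then (a) includes $k=0$, the matrices $m(k,x)$ and $m'(k,x)$ are continuous in $k\in\CP$, and
\begin{equation}\label{bounds}
\|m(k,x)\|\le C,\qquad \|m'(k,x)\|\le C\sigma(x),
\end{equation}
where $C$ is independent of $k$ and $x$, and $\sigma(x):=\int_x^\infty\|V(y)\|\,dy$ is integrable on $(0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
For $0\le x\le y$ we have $|D(k,y-x)|\le\min\{y,1/|k|\}$. The $j$th term of the iteration is an integral over $x<y_1<\dots<y_j$, so its norm is at most $\rho^j/j!$, where
\[
\rho:=\int_x^\infty\min\{y,1/|k|\}\,\|V(y)\|\,dy.
\]
Thus the series converges and $\|m-I\|\le e^\rho-1$. Differentiating \eqref{volt} gives
\begin{equation}\label{mprime}
m'(k,x)=-\int_x^\infty e^{2ik(y-x)}\,V(y)\,m(k,y)\,dy,
\end{equation}
and then $m''+2ikm'=Vm$, which is \eqref{eq} for $f$. This proves (a) and (b). Under \eqref{mom} the majorant $y\|V(y)\|$ serves for all $k\in\CP$. This gives the uniform bound on $m$ and, by dominated convergence, its continuity in $k$. The claims about $m'$ follow from \eqref{mprime}. Finally, $\int_0^\infty\sigma(x)\,dx=\int_0^\infty y\|V(y)\|\,dy<\infty$.
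\end{proof}

Put $f^\sharp(k,x):=f(-k^*,x)^\dagger$ and $m^\sharp(k,x):=m(-k^*,x)^\dagger$. Then $f^\sharp=e^{ikx}m^\sharp$ and $(f^\sharp)''=f^\sharp\,(V-k^2)$. Hence, if $\psi$ solves \eqref{eq} with $l^2$ in place of $k^2$, then
\begin{equation}\label{lagr}
[f^\sharp(k,x);\psi(x)]'=(k^2-l^2)\,f^\sharp(k,x)\,\psi(x).
\end{equation}
The next proposition is the key step of the paper.

\begin{proposition}\label{green}
Let $V$ satisfy \eqref{L1} and \eqref{mom}. There is a continuous matrix-valued function $\Gamma$ on $\CP\times\CP$ such that
\begin{equation}\label{key}
[f^\sharp(k,x);f(l,x)]\big|_{x=0}=i(l-k)\,\Gamma(k,l),\qquad k,l\in\CP,
\end{equation}
and such that $\Gamma(-l^*,l)$ is positive definite for every $l\in\CP$.
\end{proposition}

\begin{proof}
Let $p(x):=m^\sharp(k,x)\,m(l,x)$ and define
\begin{equation}\label{Gamma}
\Gamma(k,l):=p(0)+\int_0^\infty e^{i(k+l)x}\,p'(x)\,dx.
\end{equation}
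By \eqref{bounds} we have $\|p'(x)\|\le2C^2\sigma(x)$, so $\Gamma$ is continuous by dominated convergence. If $\im(k+l)>0$, an integration by parts gives
\begin{equation}\label{parts}
\Gamma(k,l)=-i(k+l)\int_0^\infty f^\sharp(k,x)\,f(l,x)\,dx.
\end{equation}
In that case the Wronskian in \eqref{key} tends to zero as $x\to\infty$, so by \eqref{lagr} its value at $x=0$ is $l^2-k^2$ times the integral in \eqref{parts}. This proves \eqref{key} for $\im(k+l)>0$, and by continuity for all $k,l\in\CP$.

If $\im l>0$, then \eqref{parts} gives
\[
\Gamma(-l^*,l)=2\,(\im l)\int_0^\infty f(l,x)^\dagger f(l,x)\,dx,
\]
which is positive definite because $f(l,x)$ is invertible for large $x$. If $l$ is real, then \eqref{Gamma} gives $\Gamma(-l,l)=\lim_{x\to\infty}p(x)=I$.
\end{proof}

\section{The Jost matrix and the scattering matrix}

We now bring in the boundary condition, with the same definitions as in \cite{AW}. Let $\varphi(k,x)$ be the matrix solution of \eqref{eq} with $\varphi(k,0)=A$ and $\varphi'(k,0)=B$. By \eqref{AB}, the functions $\varphi(k,x)u$ with $u\in\mathbf C^n$ satisfy \eqref{bc} and form a space of dimension $n$, while \eqref{bc} consists of $n$ independent conditions. Hence they are all the vector solutions that satisfy \eqref{bc}.

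The Jost matrix is the Wronskian
\begin{equation}\label{J}
J(k):=[f^\sharp(k,x);\varphi(k,x)]=f^\sharp(k,0)\,B-(f^\sharp)'(k,0)\,A,
\end{equation}
which is independent of $x$ by \eqref{lagr}. Under \eqref{L1} it is defined on $\CP\setminus\{0\}$. If \eqref{mom} also holds, it is defined and continuous on $\CP$. At real $k$ for which $J(k)$ is invertible, the scattering matrix is
\begin{equation}\label{S}
S(k):=-J(-k)\,J(k)^{-1}.
\end{equation}

\begin{proposition}\label{kernel}
Assume \eqref{L1}, \eqref{mom}, and \eqref{AB}, and fix $l\in\CP$. Then:
\begin{itemize}
\item[(a)] There is an injective linear map $T:\Ker J(l)\to\mathbf C^n$ with $\varphi(l,x)\,u=f(l,x)\,Tu$. For $u\in\Ker J(l)$ and $k\in\CP$ we have
\begin{equation}\label{two}
J(k)\,u=i(l-k)\,\Gamma(k,l)\,Tu,\qquad (Tu)^\dagger J(-l^*)=0.
\end{equation}
\item[(b)] The matrix $J(l)$ is invertible unless $l=i\kappa$ with $\kappa\ge0$.
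\item[(c)] If $l$ is real, there are no bound states of energy $l^2$. If $\im l>0$, they are exactly the functions $\varphi(l,x)\,u$ with $0\ne u\in\Ker J(l)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose $a$ so large that $f(l,a)$ and $f^\sharp(l,a)$ are invertible. For $u\in\Ker J(l)$ let $Tu:=f(l,a)^{-1}\varphi(l,a)u$ and $\chi(x):=\varphi(l,x)u-f(l,x)Tu$. The constant $[f^\sharp(l,x);\chi(x)]$ is zero, by $J(l)u=0$ and by \eqref{key} with $k=l$. Since $\chi(a)=0$, this gives $\chi'(a)=0$, and so $\chi\equiv0$. In particular,
\begin{equation}\label{data}
Au=f(l,0)\,Tu,\qquad Bu=f'(l,0)\,Tu,
\end{equation}
so $T$ is injective by \eqref{AB}. Inserting \eqref{data} in \eqref{J} and using \eqref{key}, we get the first formula in \eqref{two}. The second follows from
\[
(Tu)^\dagger J(-l^*)=(f(l,0)Tu)^\dagger B-(f'(l,0)Tu)^\dagger A=u^\dagger(A^\dagger B-B^\dagger A)=0.
\]

(b) If $0\ne u\in\Ker J(l)$, then \eqref{two} gives
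\[
0=(Tu)^\dagger J(-l^*)\,u=i(l+l^*)\,(Tu)^\dagger\,\Gamma(-l^*,l)\,Tu.
\]
The positivity in Proposition~\ref{green} forces $l+l^*=0$.

(c) Suppose that $\psi=\varphi(l,\cdot)u$ is square integrable, and write $f^\sharp$ for $f^\sharp(l,\cdot)$. By \eqref{bounds}, both $f^\sharp\psi$ and $(f^\sharp)'\psi$ are square integrable. Integrating $J(l)u=(f^\sharp\psi)'-2(f^\sharp)'\psi$ and using the Cauchy--Schwarz inequality, we get
\[
(f^\sharp\psi)(x)=x\,J(l)u+O(\sqrt x),\qquad x\to\infty,
\]
and therefore $J(l)u=0$. On the other hand, if $0\ne u\in\Ker J(l)$, then (a) gives $\varphi(l,x)u=e^{ilx}[Tu+o(1)]$ with $Tu\ne0$. This function is square integrable if and only if $\im l>0$.
\end{proof}

\section{Small-$k$ behavior and bound states}

This section describes $J(k)$ near the points $i\kappa$ at which it can be singular. The statement and its proof make no distinction between $\kappa=0$ and $\kappa>0$.

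\begin{theorem}\label{factor}
Assume \eqref{L1}, \eqref{mom}, and \eqref{AB}. Let $\kappa\ge0$, let $P$ be the orthogonal projection onto $\Ker J(i\kappa)$, and let $d_\kappa$ be its rank. There is a continuous matrix-valued function $F$ on $\CP$, with $F(i\kappa)$ invertible, such that
\begin{equation}\label{fac}
J(k)=F(k)\,\big[(k-i\kappa)P+I-P\big].
\end{equation}
In particular, $\det J(k)=(k-i\kappa)^{d_\kappa}\det F(k)$.
\end{theorem}

\begin{proof}
Take $T$ from Proposition~\ref{kernel} with $l=i\kappa$, note that $-l^*=l$, and put
\[
F(k):=J(k)(I-P)-i\,\Gamma(k,i\kappa)\,TP.
\]
Then $F$ is continuous, and \eqref{fac} follows from the first formula in \eqref{two}. Suppose that $F(i\kappa)v=0$, and let $\xi:=TPv$. By the second formula in \eqref{two},
\[
0=\xi^\dagger F(i\kappa)\,v=-i\,\xi^\dagger\,\Gamma(i\kappa,i\kappa)\,\xi.
\]
Positivity gives $\xi=0$, and so $Pv=0$. The equation $F(i\kappa)v=0$ now reads $J(i\kappa)v=0$, whence $v=Pv=0$.
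\end{proof}

\begin{corollary}\label{zero}
Assume \eqref{L1}, \eqref{mom}, and \eqref{AB}. Then $S(k)$ is continuous and invertible for real $k\ne0$ and extends continuously to $k=0$. The matrix $S(0)$ is diagonalizable, its eigenvalues lie in $\{+1,-1\}$, and the multiplicity $\mu$ of $+1$ equals $d_0$.
\end{corollary}

\begin{proof}
For $k\ne0$ we use Proposition~\ref{kernel}(b). With $\kappa=0$ in \eqref{fac}, the powers of $k$ cancel in \eqref{S}, and
\[
S(k)=F(-k)\,(2P-I)\,F(k)^{-1}\longrightarrow F(0)\,(2P-I)\,F(0)^{-1},\qquad k\to0.\qedhere
\]
\end{proof}

\section{Large-$k$ behavior}

Here we compare $J(k)$ with $J_0(k):=B-ikA$, the Jost matrix of the zero potential. Condition \eqref{mom} is not needed, and only \eqref{detinf} below will be used in Levinson's theorem.

By \eqref{AB} we have $(B\pm iA)^\dagger(B\pm iA)=A^\dagger A+B^\dagger B>0$. Hence $U:=(B-iA)(B+iA)^{-1}$ exists and is unitary. Write
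\[
U=Me^{2i\Theta}M^\dagger,\qquad \Theta=\operatorname{diag}\{\theta_1,\dots,\theta_n\},\qquad 0<\theta_j\le\pi,
\]
with $M$ unitary. As in \cite{AW}, let $n_{\rm D}$ be the number of $\theta_j$ equal to $\pi$, let $n_{\rm N}$ be the number equal to $\pi/2$, and let $n_{\rm M}:=n-n_{\rm D}-n_{\rm N}$. From $2B=(I+U)(B+iA)$ and $2iA=(I-U)(B+iA)$ we get
\begin{equation}\label{J0}
J_0(k)=M\,(\cos\Theta+ik\sin\Theta)\,e^{i\Theta}M^\dagger(B+iA).
\end{equation}
Thus $\det J_0(k)$ is a polynomial of degree exactly $n_{\rm M}+n_{\rm N}$. Let $Z_0$ and $Z_1$ be the diagonal matrices whose $j$th entries are $1$ and $\cot\theta_j$, respectively, if $\theta_j\neq\pi$, and $-1$ and $0$ if $\theta_j=\pi$. With $S_\infty:=MZ_0M^\dagger$, formula \eqref{J0} also gives
\begin{equation}\label{S0}
S_0(k):=-J_0(-k)\,J_0(k)^{-1}=S_\infty-\frac{2}{ik}\,MZ_1M^\dagger+O(1/k^2),\qquad k\to\infty\text{ in }\mathbf C.
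\end{equation}
The potential will enter through the matrices
\[
Q_1:=\frac12\int_0^\infty V(y)\,dy,\qquad Q_2(k):=\frac12\int_0^\infty e^{2iky}\,V(y)\,dy,
\]
of which the second is bounded on $\CP$.

\begin{theorem}\label{large}
Assume \eqref{L1} and \eqref{AB}. Then:
\begin{itemize}
\item[(a)] As $k\to\infty$ in $\CP$ we have, with a constant $c\ne0$,
\begin{align}
J(k)\,J_0(k)^{-1}&=I-\frac{1}{ik}\,[Q_1+Q_2(k)S_\infty]+O(1/k^2),\label{Jinf}\\
\det J(k)&=c\,k^{n_{\rm M}+n_{\rm N}}\,[1+O(1/k)].\label{detinf}
\end{align}
\item[(b)] As $k\to\pm\infty$ we have $S(k)=S_\infty+G(k)/(ik)+O(1/k^2)$, where
\[
G(k):=-2MZ_1M^\dagger+Q_1S_\infty+S_\infty Q_1+S_\infty Q_2(k)S_\infty+Q_2(-k).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Define $q_1$ and $q_2$ like $Q_1$ and $Q_2(k)$, but with $m^\sharp(k,y)V(y)$ in place of $V(y)$. By Proposition~\ref{jost}(b), $q_1=Q_1+O(1/k)$ and $q_2=Q_2(k)+O(1/k)$. The adjoints of \eqref{volt} and \eqref{mprime} at $-k^*$ give
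\[
f^\sharp(k,0)=I+\frac{q_2-q_1}{ik},\qquad (f^\sharp)'(k,0)=ikI-q_1-q_2.
\]
Substitution in \eqref{J} yields the exact formula
\[
J(k)=J_0(k)-\frac1{ik}\,\big[q_1J_0(k)-q_2J_0(-k)\big].
\]
Multiplying on the right by $J_0(k)^{-1}$ and using \eqref{S0}, we obtain \eqref{Jinf}. Taking determinants gives \eqref{detinf}. For (b), insert \eqref{S0} and \eqref{Jinf} in
\[
S(k)=\big[J(-k)J_0(-k)^{-1}\big]\,S_0(k)\,\big[J(k)J_0(k)^{-1}\big]^{-1},
\]
and collect the terms of order $1/k$, using $S_\infty^2=I$.
\end{proof}

\section{Levinson's theorem}

It remains to divide out the zeros of $\det J(k)$. By Corollary~\ref{zero}, the function $\det S(k)$ has a continuous argument on $(0,\infty)$. We denote it by $\arg\det S(k)$; it is unique up to an additive constant.

\begin{theorem}
Let $V$ satisfy \eqref{L1} and \eqref{mom}, and let the matrices in the boundary condition \eqref{bc} satisfy \eqref{AB}. Then the number $\mathcal N$ of bound states, counted with multiplicity, is finite, and
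\begin{equation}\label{lev}
\arg\det S(0^+)-\arg\det S(+\infty)=\pi\,(2\mathcal N+\mu-n_{\rm M}-n_{\rm N}),
\end{equation}
where $\mu$ is the algebraic and geometric multiplicity of the eigenvalue $+1$ of $S(0)$, and $n_{\rm M}$ and $n_{\rm N}$ are the integers defined in Section~5.
\end{theorem}

\begin{proof}
The zeros of $\det J$ in $\CP$ form a compact set, by continuity and \eqref{detinf}. Each has the form $i\kappa$ with $\kappa\ge0$ by Proposition~\ref{kernel}(b), and each is isolated by Theorem~\ref{factor}. So there are finitely many, and Proposition~\ref{kernel}(c) gives $\mathcal N=\sum_{\kappa>0}d_\kappa<\infty$. List the zeros other than $0$ as $i\kappa_1,\dots,i\kappa_{\mathcal N}$, with $i\kappa$ repeated $d_\kappa$ times. Put $\nu:=\mathcal N+\mu-n_{\rm M}-n_{\rm N}$ and
\[
h(k):=\frac{(k+i)^{\nu}\,\det J(k)}{k^{\mu}\prod_{j=1}^{\mathcal N}(k-i\kappa_j)}.
\]
By Theorem~\ref{factor}, the equality $\mu=d_0$, and \eqref{detinf}, the function $h$ extends continuously and without zeros to $\CP\cup\{\infty\}$. This set is a closed disk in the Riemann sphere, so $h=e^{L}$ for some function $L$ continuous on it. From \eqref{S} we then get, for $k>0$,
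\[
\det S(k)=(-1)^n\,\frac{\det J(-k)}{\det J(k)}
=(-1)^{n_{\rm D}}\,e^{L(-k)-L(k)}\left(\frac{k+i}{k-i}\right)^{\nu}\,\prod_{j=1}^{\mathcal N}\frac{k+i\kappa_j}{k-i\kappa_j}.
\]
The exponent $L(-k)-L(k)$ tends to zero both as $k\to0^+$ and as $k\to+\infty$. For $\kappa>0$, the factor $(k+i\kappa)/(k-i\kappa)$ has the continuous argument $2\arctan(\kappa/k)$, which decreases from $\pi$ to $0$. The left-hand side of \eqref{lev} therefore exists and equals $\pi(\nu+\mathcal N)$, as claimed.
\end{proof}

We close with the Dirichlet case, in which $n_{\rm M}=n_{\rm N}=0$. For the phase shift $\delta(k):=\frac12\arg\det S(k)$, formula \eqref{lev} then takes the classical form
\[
\delta(0^+)-\delta(+\infty)=\pi\Big(\mathcal N+\frac\mu2\Big).
\]

\end{document}
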